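# Cutting the string: a short proof of Gaß's wavefront theorem for string-localized propagators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaß proved that a string-localized propagator, averaged over the string directions, has its wavefront set inside that of the Feynman propagator. We give an elementary proof that covers all masses, all spins and all admissible time orderings. Cut each string at length $\varepsilon$. The average over the tails is smoothing, and the average over the heads moves singularities by at most $\varepsilon$. Since $\varepsilon$ is arbitrary, no new singularity appears.

## 1. Previous work and what is new

A string-localized potential is obtained by integrating a field strength along a half-line $x+\mathbb R_+e$. One might expect this to spread singularities along the half-line. Gaß [G, Theorems 4.3, 4.5, 4.8] proved that it does not, once $e$ is averaged against a test function. Products of such propagators therefore need renormalization only at $x=0$.

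**The known proof.** Gaß first computes the wavefront set of $((pe)\pm i0)^{-1}$ in eight variables. He then forms Hörmander products in twelve variables and integrates out the strings using the wavefront theorem for distribution kernels. The return to position space splits into cases:

- The massless propagator and the counterterms use the duality between the wavefront sets of a homogeneous distribution and its Fourier transform [H, Theorem 8.1.8].
- The massive propagator uses a separate estimate, which does not apply at mass zero [G, Lemma 4.4, Remark 4.6].

The account in [GV, Appendix A] is based on this analysis, and I know of no other published proof.

Another possible route is through pseudodifferential operators. Costabel and McIntosh [CM] showed that the related Bogovskiĭ and regularized Poincaré operators are pseudodifferential. One could prove similar symbol estimates here and then invoke the microlocality theorem for such operators.

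**What is new.** The proof below uses neither of these routes. It rests on two short lemmas, proved from elementary Fourier analysis and the definition of the wavefront set. The lemmas do not involve the mass, the spin or the Feynman propagator, so the case distinction in the wavefront argument disappears. Section 5 records two by-products: the bound holds for any tempered distribution in place of the Feynman propagator, and Gaß's inclusion for the kinematic propagator is an equality.

**Credit for the ingredients.** Formula (7) is the half-line analogue of the symbol formula in [CM, §3.3]. Lemma 2 adapts the classical argument for singular supports of convolutions [H, §4.2]. Strings are chopped in [CMV] to define time ordering. Rehren [R, §1, item 4] reports work in progress on causal factorization that divides strings into arbitrarily short "heads" and "tails", and I use those terms.

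## 2. The theorem

### Conventions

On $\mathbb R^4$ we write $(px)$ for the Minkowski product of signature $(+,-,-,-)$, put $p^2=(pp)$, and let $|p|$ be the Euclidean norm. The Fourier transform is $\hat u(p)=\int e^{i(px)}u(x)\,dx$.

For $p_0\ne0$, the pair $(x_0,p_0)$ lies outside $\operatorname{WF}(u)$ exactly when $u$ agrees near $x_0$ with a compactly supported distribution $w$ such that $\hat w$ decays rapidly in a conic neighbourhood of $p_0$ [H, Lemma 8.1.1, Definition 8.1.2]. As in [G], the wavefront set of a tensor is the union of those of its components.

The Feynman propagator $D_m$ of mass $m\ge0$ has $\hat D_m=(p^2-m^2+i0)^{-1}$. Its wavefront set is classical (see for example [BDH, Proposition 26]). For every $m$ it equals
$$
\Gamma=\{(0,p):p\neq0\}\ \cup\ \{(x,\lambda x):x^2=0,\ x\ne0,\ \lambda>0\}. \tag{1}
$$

A **string factor of order $k\ge1$** is a function
$$
q(p)=\lim_{\eta\downarrow0}\int\frac{g(e)\,de}{((pe)\pm i\eta)^k},\qquad p\neq0, \tag{2}
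$$
where $g\in C_c^\infty(\mathbb R^4)$. Lemma 1 shows that the limit exists and is smooth and homogeneous of degree $-k$.

### The propagators

Fix a mass $m\ge0$ and an integer spin or helicity $s\ge1$. Fix a test function $c$, supported in the spacelike vectors, with $\int c=1$. Put
$$
P(f,f')=(-1)^s\sum_{0\le 2j\le s}\beta_j\,(f^2)^j(f'^2)^j(ff')^{s-2j}.
$$
The constants $\beta_j$ are those of [MRS]. We use only that they are not all zero.

Contract the $s$ indices of the first potential with a vector $f$, and those of the second with $f'$. The averaged momentum-space kernel is then
$$
a_{ff'}(p)=\iint c(e)\,c(e')\;P\!\left(f-\frac{(pf)\,e}{(pe)-i0},\ f'-\frac{(pf')\,e'}{(pe')+i0}\right)de\,de'. \tag{3}
$$
The Minkowski squares and the product of the two arguments of $P$ are the quantities $E_{ff}$, $E_{f'f'}$ and $E_{ff'}$ of [G, §3.2].

Expanding $P$ writes each component of the tensor $a$ as a finite sum of products of polynomials and string factors. Each power of a denominator comes with the same power of $(pf)$ or $(pf')$, so $a$ is homogeneous of degree $0$.

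The **kinematic propagator** $G_0$ and the general **admissible propagator** $G$ of [G, §4] are given on $p\neq0$ by
$$
\hat G_0=a\,\hat D_m,\qquad G=G_0+K,\qquad \hat K=b. \tag{4}
$$
Each component of $b$ is a linear combination of monomials of degree $d$, each multiplied by two string factors of order $s$. Here $d=2s-2$ if $m=0$, and $2s-3\le d\le 2s-2$ if $m>0$.

At $p=0$ we follow [G]. There $b$ is read as a locally integrable function, and so is $a\hat D_m$ if $m>0$. If $m=0$, then $\hat G_0$ is the extension that is homogeneous of degree $-2$.

**Theorem (Gaß).** *For all $m\ge0$ and $s\ge1$, the propagators $G_0$ and $G$ are well-defined tempered distributions, and the following hold.*

**(a)** $\operatorname{WF}(G_0)\subset\operatorname{WF}(D_m)$.

**(b)** $G-G_0$ *is smooth on* $x\neq0$, *and* $\operatorname{WF}(G)\subset\operatorname{WF}(G_0)$.

**(c)** *Every finite product of components of such propagators and of point-localized propagators, of any masses and spins, is well defined on $\mathbb R^4\setminus0$.*

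## 3. Two lemmas

Call a function $a\in C^\infty(\mathbb R^4\setminus0)$ **short** if for every $\varepsilon>0$ there are a distribution $\mu$ supported in $\{|x|\le\varepsilon\}$ and a Schwartz function $\rho$ such that
$$
a=\hat\mu+\hat\rho\qquad\text{on }|p|>1. \tag{5}
$$

Polynomials are short, with $\mu$ supported at $0$. Sums of short functions are short. So are products, because
$$
(\hat\mu+\hat\rho)(\hat\mu'+\hat\rho')=\widehat{\mu*\mu'}+\text{a Schwartz function} \tag{6}
$$
and $\mu*\mu'$ is supported in $\{|x|\le2\varepsilon\}$. In (6) we used that the Fourier transform of a compactly supported distribution is smooth, and that it and all its derivatives are polynomially bounded.

**Lemma 1.** *Every string factor of order $k$ is well defined, homogeneous of degree $-k$, and short.*

*Proof.* Insert
$$
\frac1{(z\pm i\eta)^k}=\frac{(\mp i)^k}{(k-1)!}\int_0^\infty t^{k-1}e^{\pm itz-\eta t}\,dt
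$$
into (2) and integrate over $e$ first. Since $\hat g$ is a Schwartz function and $p\ne0$, dominated convergence gives
$$
q(p)=\frac{(\mp i)^k}{(k-1)!}\int_0^\infty t^{k-1}\,\hat g(\pm tp)\,dt. \tag{7}
$$
This is homogeneous of degree $-k$. Given $\varepsilon$, choose $\tau>0$ with $\tau|e|\le\varepsilon$ on $\operatorname{supp}g$, and cut the integral at $t=\tau$.

The *head* $\int_0^\tau$ is the Fourier transform of the measure
$$
\varphi\longmapsto\int_0^\tau\!\!\int t^{k-1}g(e)\,\varphi(\pm te)\,de\,dt,
$$
which is supported in $\{|x|\le\varepsilon\}$.

For the *tail* $\int_\tau^\infty$, take any multi-index $\alpha$ and any $N>k+|\alpha|$. Then
$$
\int_\tau^\infty t^{k-1}\bigl|\partial_p^\alpha[\hat g(\pm tp)]\bigr|\,dt\ \le\ C\int_\tau^\infty t^{k-1+|\alpha|}(t|p|)^{-N}\,dt\ =\ C'|p|^{-N}.
$$
So the tail is smooth on $p\ne0$ and all its derivatives decay rapidly. It therefore agrees with a Schwartz function on $|p|>1$. ∎

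**Lemma 2.** *Let $a$ be short, and let $u,v$ be tempered distributions with $\hat v=a\hat u$ on $|p|>1$. Then $\operatorname{WF}(v)\subset\operatorname{WF}(u)$.*

*Proof.* Let $(x_0,p_0)\notin\operatorname{WF}(u)$. Choose a compactly supported $w$ and $\varepsilon>0$ such that $u=w$ on $|x-x_0|<2\varepsilon$ and $\hat w$ decays rapidly in a cone around $p_0$. Take $\mu$ and $\rho$ from (5) for this $\varepsilon$, and define $r$ by
$$
v=\mu*w+\mu*(u-w)+\rho*u+r.
$$

The second term vanishes on $|x-x_0|<\varepsilon$. The third is smooth, being the convolution of a Schwartz function with a tempered distribution. The fourth is smooth, because $\hat r=\hat v-(\hat\mu+\hat\rho)\hat u$ is supported in the unit ball.

Thus near $x_0$ the distribution $v$ differs from $\mu*w$ by a smooth function. Now $\mu*w$ has compact support, and its Fourier transform $\hat\mu\hat w$ decays rapidly in the same cone as $\hat w$. Hence $(x_0,p_0)\notin\operatorname{WF}(v)$. ∎

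## 4. Proof of the theorem

By Lemma 1 and (6), all components of $a$ and $b$ are short.

**Existence.** By (5), the expressions in (4) are tempered at infinity. Near $p=0$ the function $b$ is integrable, since its terms are homogeneous of degree $d-2s\ge-3$. If $m>0$, then $a\hat D_m$ is a bounded function near $p=0$.

If $m=0$, then $h=a\hat D_0$ is a distribution on $p\neq0$, homogeneous of degree $-2$. We recall its standard extension (cf. [H, Theorem 3.2.3]). Choose a radial $\psi\in C_c^\infty(\mathbb R^4\setminus0)$ with $\int_0^\infty\psi(p/t)\,dt/t=1$ for $p\ne0$. For $\varphi\in C_c^\infty(\mathbb R^4\setminus 0)$, homogeneity gives
$$
\langle h,\varphi\rangle=\int_0^\infty\langle h,\ \psi\,\varphi(t\,\cdot)\rangle\;t\,dt.
$$
For any Schwartz function $\varphi$, the bracket on the right is bounded by $(1+t)^{-3}$ times a Schwartz seminorm of $\varphi$. So the right side defines a tempered extension of $h$, homogeneous of degree $-2$. It is the only such extension, since derivatives of $\delta$ have degree at most $-4$.

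**(a)** Apply Lemma 2 to each component of $G_0$, with $u=D_m$.

**(b)** Apply Lemma 2 to each component of $K$, with $u=\delta$. This gives
$$
\operatorname{WF}(K)\subset\{(0,p):p\ne0\}.
$$
So $K$ is smooth on $x\neq0$, and already $\operatorname{WF}(G)\subset\Gamma$. For the sharper inclusion in (b), it remains to check that $\operatorname{WF}(G_0)$ contains the whole fibre over $x=0$.

For unit vectors $\mathbf n,\mathbf n'\in\mathbb R^3$, put
$$
f(p)=(\mathbf n\cdot\mathbf p,\ p^0\mathbf n),\qquad f'(p)=(\mathbf n'\cdot\mathbf p,\ p^0\mathbf n').
$$
Both are Minkowski-orthogonal to $p$, so the strings drop out of (3):
$$
a_{f(p)f'(p)}(p)=P\bigl(f(p),f'(p)\bigr)=:R(p).
$$
Here $R$ is a homogeneous polynomial, and
$$
R(p)=(p^0)^{2s}\sum_j\beta_j\,(\mathbf n\cdot\mathbf n')^{s-2j}\qquad\text{whenever }\mathbf p\perp\mathbf n,\mathbf n'. \tag{8}
$$
We can therefore choose $\mathbf n,\mathbf n'$ so that $R\not\equiv0$.

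Contract $\hat G_0$ with $f(p)$ and $f'(p)$, and multiply by $p^2-m^2$. The result equals $R$ on $p\neq0$. So some linear combination of derivatives of components of $G_0$ equals $R(i\partial)\delta$ plus a polynomial.

A nonzero polynomial decays rapidly in no open cone, so $\operatorname{WF}(R(i\partial)\delta)$ is the whole fibre over $0$. Differentiation does not enlarge wavefront sets, so this fibre lies in $\operatorname{WF}(G_0)$.

**(c)** This is the usual consequence of Hörmander's product theorem [H, Theorem 8.2.10]. That theorem says that $uv$ exists if no covector of $\operatorname{WF}(u)$ is opposite to a covector of $\operatorname{WF}(v)$ over the same point. It also says that $\operatorname{WF}(uv)$ then contains only covectors of the two factors and their sums.

Point-localized propagators are linear combinations of derivatives of $D_m$ and $\delta$. Together with (a) and (b), this shows that every factor has its wavefront set in $\Gamma$. By (1), the fibre of $\Gamma$ over $x\neq0$ is empty or a single open ray. So the product of two factors exists on $x\ne0$ and again has its wavefront set in $\Gamma$. Induction on the number of factors finishes the proof. ∎

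## 5. Two by-products

**A more general bound.** Lemmas 1 and 2 give $\operatorname{WF}(v)\subset\operatorname{WF}(u)$ for *any* tempered $u,v$ with $\hat v=a\hat u$ on $p\neq0$, where $a$ is *any* polynomial in $p$ and in string factors. This covers the mixed propagators of potentials with field strengths, and also the two-point functions. The smearing functions may differ from one another, and they need be neither normalized nor supported in the spacelike vectors. The infrared conditions of [G] serve only to select an extension across $p=0$, and the wavefront bound holds for every extension.

**Equality in (a).** In fact $\operatorname{WF}(G_0)=\Gamma$. The fibre over $0$ was treated in (b). Let $(x,p)\in\Gamma$ with $x\neq0$, so that $p^0\neq0$. By (8) we can choose $\mathbf n,\mathbf n'\perp\mathbf p$ with $R(p)\neq0$.

The contraction in (b), without the factor $p^2-m^2$, expresses $R(i\partial)D_m$ as a polynomial plus a linear combination of derivatives of components of $G_0$. A differential operator cannot remove a point of the wavefront set at which its principal symbol is nonzero [H, Theorem 8.3.1]. Hence
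$$
(x,p)\in\operatorname{WF}\bigl(R(i\partial)D_m\bigr)\subset\operatorname{WF}(G_0).
$$
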